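\documentclass[a4paper,leqno]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper, total={5.5in,8.5in}]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{ThmA}{Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\setlist[enumerate]{label=(\arabic*), leftmargin=*}

\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\TFT}{\mathrm{TFT}}
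\newcommand{\coSpan}{\mathrm{coSpan}}
\newcommand{\Caps}{\mathrm{Cap}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\CY}{\mathbf{CY}}
\newcommand{\Lag}{\mathbf{Lag}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\dgCat}{\mathbf{dgCat}}
\newcommand{\sCY}{\mathsf{CY}}
\newcommand{\sSymp}{\mathsf{Symp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}

\title{Classification of topological field theories\\ with values in Calabi--Yau cospans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We classify all fully extended topological field theories with values in iterated Calabi--Yau cospans, in every dimension and for every tangential structure. They correspond to local systems of Calabi--Yau categories twisted by the orientation character, and the noncommutative AKSZ theories of Bozec--Calaque--Scherotzke are the constant ones. The same holds for iterated lagrangian correspondences. We do not assume the cobordism hypothesis: we prove it for these targets.
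\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Motivation}

\paragraph{Field theories from Calabi--Yau categories.}
Calaque, Haugseng and Scheimbauer \cite{CHS} attached to each $s$-shifted symplectic stack $Y$ an oriented fully extended topological field theory
\[
\mathrm{aksz}_Y\circ\mathrm{orcut}\,:\,\Bord_n^{\mathrm{or}}\longrightarrow\Lag_n^s
\]
with values in iterated lagrangian correspondences. Bozec, Calaque and Scherotzke \cite{BCS} then built a symmetric monoidal $(\infty,n)$-category $\CY_n^s$ of iterated Calabi--Yau cospans. Their main result attaches to each $s$-Calabi--Yau dg-category $\cA$ of finite type a theory
\[
\mathrm{ncaksz}_{\cA}\circ\mathrm{orcut}\,:\,\Bord_n^{\mathrm{or}}\longrightarrow\CY_n^s\,,\qquad M\longmapsto\colim_M\cA\,.
\]
The moduli of objects functor $\Perf:\CY_n^s\to\Lag_n^{2-s}$ carries it to the AKSZ theory of $\Perf_\cA$. We refer to these as theories \emph{of AKSZ type}.

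\paragraph{The classification problem.}
These are existence results for one tangential structure. They do not say whether the theory is determined by $\cA$, whether there are other theories, or what happens for non-orientable manifolds. The cobordism hypothesis \cite{Lurie} would turn these questions into the computation of an $O(n)$-action on the objects of the target. As the introduction of \cite{CHS} points out, this action is difficult to access, and the proof in \cite{Lurie} is a sketch. We answer the three questions directly.

\subsection*{Results}

Throughout, $n\geq1$ and $k$ is a field of characteristic zero. A \emph{tangential structure} is a map of spaces $\xi:B\to BO(n)$, and $\widetilde B\to B$ is its orientation double cover. We write $\TFT_\xi(\mathbf D)$ for the space of symmetric monoidal functors $\Bord_n^\xi\to\mathbf D$.

\paragraph{All theories with values in Calabi--Yau cospans.}
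Let $\sCY^s$ be the space of $s$-Calabi--Yau dg-categories of finite type. The group $C_2$ acts on it by changing the sign of the Calabi--Yau structure.

\begin{ThmA}\label{thmA}
There is an equivalence, natural in the tangential structure,
\[
\TFT_\xi(\CY_n^s)\;\simeq\;\Map^{C_2}(\widetilde B,\sCY^s)\,.
\]
If $A$ is the local system of dg-categories on $B$ underlying an equivariant map, then the associated theory sends a $\xi$-manifold $\ell:M\to B$ to $\colim_{x\in M}A_{\ell(x)}$.
\end{ThmA}

\paragraph{The place of the AKSZ theories.}
The theories of \cite{BCS} are easy to recognize in this classification.

\begin{ThmA}\label{thmB}
\begin{enumerate}
\item Evaluation at the point is an equivalence from the space of framed theories with values in $\CY_n^s$ to $\sCY^s$. In particular every framed theory is of AKSZ type. The action of $O(n)$ by change of framing is the sign action, through $\det:O(n)\to C_2$.
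\item The space of oriented theories is $\Map(BSO(n),\sCY^s)$, and $\mathrm{ncaksz}_\cA\circ\mathrm{orcut}$ is the constant map with value $\cA$.
\item If $n=1$, every oriented theory is of AKSZ type. If $n\geq2$, every nonzero $\cA\in\sCY^s$ is the value at the point of an oriented theory that is not of AKSZ type.
\end{enumerate}
\end{ThmA}

\paragraph{Lagrangian correspondences.}
Let $\sSymp^s$ be the space of $s$-shifted symplectic stacks, again with the sign action.

\begin{ThmA}\label{thmC}
There is a natural equivalence $\TFT_\xi(\Lag_n^s)\simeq\Map^{C_2}(\widetilde B,\sSymp^s)$, under which the oriented AKSZ theories are the constant maps. Composing theories with $\Perf:\CY_n^s\to\Lag_n^{2-s}$ corresponds to composing maps with $\Perf:\sCY^s\to\sSymp^{2-s}$.
\end{ThmA}

\paragraph{The general statement.}
Let $\cC$ be an $\infty$-category with finite colimits and let $E:\cC\to\Sp$ be any functor to spectra. There is a symmetric monoidal $(\infty,n)$-category $\coSpan_n(\cC;E)$ of iterated cospans of pairs $(a\in\cC,\alpha\in\Omega^\infty E(a))$. Both $\CY_n^s$ and $\Lag_n^s$ are subcategories of higher categories of this form. For $V\in BO(n)$, let $\mathsf{Ob}(\cC,E)_V$ be the space of pairs consisting of an object $a\in\cC$ and a map of spectra $\bS^{n-V}\to E(a)$.

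\begin{ThmA}\label{thmD}
There is an equivalence, natural in $\xi$ and in $(\cC,E)$,
\[
\TFT_\xi\big(\coSpan_n(\cC;E)\big)\;\simeq\;\lim_{b\in B}\mathsf{Ob}(\cC,E)_{\xi_b}\,.
\]
For framed theories it is given by evaluation at the point.
\end{ThmA}

\subsection*{Outline of the paper}

Section \ref{sec1} rewrites theories with values in $\coSpan_n(\cC)$ as functors on an $(\infty,1)$-category $\cT$ of bordisms and inclusions. Section \ref{sec2} classifies these functors. Its main step is Proposition \ref{prop:caps}, which amounts to saying that the space of maps in $\cT$ from a disc to $M$ is the frame bundle of $M$. Section \ref{sec3} adds the coefficients $E$, treats non-degeneracy, and proves the four theorems.

Besides foundational material we use two earlier results. One is the homotopy type of the bordism category (Theorem \ref{thm:SP}). The other is the existence of the AKSZ theories, which enters the proof of non-degeneracy and is only needed there for framed discs.

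\subsection*{Related works}

\paragraph{Consequences of the cobordism hypothesis.}
Classical field theories were formulated in terms of iterated spans in \cite[\S3.2]{Lurie} and \cite{Haug}. \emph{Assuming} the cobordism hypothesis, \cite{CHS} obtains the case $E=0$ of Theorem \ref{thmD}; see also \cite[\S4]{JF}. Under the same assumption, \cite[\S3.2]{Lurie} treats spans of spaces with local systems, and the first assertion of Theorem \ref{thmB}(1) would follow from the dualizability statement in \cite[\S2.5]{BCS}. Grady and Pavlov have announced a proof of a geometric cobordism hypothesis in the preprint \cite{GPgch}. We do not use it, and our method does not apply to arbitrary targets.

\paragraph{Invertible theories.}
For $\cC$ a point, Theorem \ref{thmD} is the classification of fully extended invertible theories due to Schommer-Pries \cite{SP}, which builds on \cite{GMTW,BM}. The resulting $O(n)$-action on the sphere spectrum is discussed in \cite{DS}.

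\paragraph{Methods.}
Higher twisted arrow categories adjoint to the cospan construction are studied by Riva \cite{Riva}. A different reduction of bordism and span categories to $(\infty,1)$-categorical data is given by Haugseng and Nikolaus \cite{HN}. Resolving a moduli space by choices of regular values is a technique from \cite{MW,GMTW,GRW}, and the link between handles and adjunctions comes from \cite[\S3.4]{Lurie}. Theorem \ref{thm:local} is analogous to the characterization of factorization homology by Ayala and Francis \cite{AF}. The difference is that a field theory does not come with any functoriality for embeddings.

\section{Field theories as functors on cells}\label{sec1}

We write $\cS$ for the $\infty$-category of spaces, and we enlarge the universe when needed. The nerve $N$ from $\infty$-categories to simplicial spaces has a left adjoint $L$, which preserves finite products. Geometric realization is denoted $\|-\|$.

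A map $Y'\to Y$ of simplicial spaces is a \emph{left} (resp.\ \emph{right}) \emph{fibration} if $Y'_m\simeq Y_m\times_{Y_0}Y'_0$ via the first (resp.\ last) vertex. Left (resp.\ right) fibrations over $Y$ are equivalent to functors (resp.\ presheaves) of spaces on $LY$. Moreover $LY'\to LY$ is the associated fibration, so that $\|Y'\|$ is the colimit of the associated diagram. See \cite{BdB,Ras}.

\subsection{Iterated cospans with coefficients}\label{ssec:cospans}

For $\bj=(j_1,\dots,j_n)$, let $I^\bj$ be the product of the posets of nonempty intervals in $[j_i]$, ordered by inclusion. A diagram $I^\bj\to\cH$ is \emph{cocartesian} if it is left Kan extended from the products of intervals of length at most one. If $\cH$ has push-outs, the spaces of cocartesian diagrams form an $n$-uple Segal space. Its underlying $n$-fold Segal space $\coSpan_n(\cH)$ is complete \cite{Haug}. Hence a map from an $n$-fold Segal space $Y$, or from its completion, to $\coSpan_n(\cH)$ is a natural family of maps $Y_\bj\to\Map(I^\bj,\cH)$ with cocartesian values.

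Put $\epsilon(m)=([2m+1],\dots,[2m+1])$ and $(\epsilon Y)_m=Y_{\epsilon(m)}$. Then
\begin{equation}\label{eq:nerve}
N_mI^\bj=\mathrm{Hom}_{\Delta^n}(\epsilon(m),\bj)\,.
\end{equation}
So natural families $Y_\bj\to\Map(I^\bj,\cH)$ are the same as functors $L\epsilon Y\to\cH$. All functors involved preserve finite products, so these descriptions also hold for commutative monoids.

Given $(\cC,E)$, let $\cH\to\cC$ be the left fibration classified by $\Omega^\infty E$. It creates push-outs, and $\cH$ is symmetric monoidal with $(a,\alpha)\otimes(b,\beta)=(a\amalg b,\alpha+\beta)$. The functor $\otimes:\cH\times\cH\to\cH$ preserves push-outs, so
\[
\coSpan_n(\cC;E):=\coSpan_n(\cH)
\]
is symmetric monoidal. This is functorial for \emph{morphisms of pairs}, which consist of a functor $\Phi:\cC\to\cC'$ preserving finite colimits and a transformation $E\Rightarrow E'\Phi$.

When $E(\emptyset)=0$, the monoidal structure is defined in \cite[\S1.4]{BCS} through the deloopings $\coSpan_{n+m}(\cC;E[m])$. These deloopings and their structure maps are symmetric monoidal for the product above, so the two structures agree by the Eckmann--Hilton argument. By \cite[\S2.4, \S2.5]{BCS} the non-degenerate diagrams form symmetric monoidal subcategories
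\[
\CY_n^s\subset\coSpan_n\big(\dgCat_k^{\mathrm{ft}};\mathrm{HC}^-[-s]\big)\,,\qquad
\Lag_n^s\subset\coSpan_n\big(\mathbf{dSt}_k^{\mathrm{perf}\mathbb L,\op};\cA^{2,\mathrm{cl}}[s]\big)\,.
\]
Here a subcategory is levelwise a union of components, and $\mathbf{dSt}_k^{\mathrm{perf}\mathbb L}$ consists of the derived stacks with perfect cotangent complex.

\subsection{Recollection on bordisms}

We describe moduli spaces as \emph{shapes} of stacks on the site of smooth manifolds. The shape is the realization of the values on the extended simplices. We use the following standard properties \cite{MW,BBP,Clough}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} The shape preserves colimits and inverts stalkwise equivalences.
\item\label{S2} A fibre bundle of stacks with fibre a manifold $U$ induces a map of shapes with homotopy fibre $U$.
\item\label{S3} The inclusion of a full substack is an equivalence on shapes provided that every family over a manifold $S$, lying in the substack near a closed subset, is concordant relative to that subset to a family in the substack.
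\end{enumerate}

\begin{definition}\label{def:cell}
A \emph{$\bj$-cell} over a manifold $S$ consists of a submersion $W\to S$ with $n$-dimensional fibres, a smooth map $p:W\to\R^n$, and smooth functions $t^i_0\leq\dots\leq t^i_{j_i}$ on $S$ for $1\leq i\leq n$, called \emph{cuts}. Its \emph{box} is $R=\prod_i[t^i_0,t^i_{j_i}]$ and its \emph{core} is $M=p^{-1}(R)$. We require that:
\begin{enumerate}
\item $M\to S$ is proper;
\item $(p_i,\dots,p_n)$ is a fibrewise submersion at each point of $M$ where $p_i$ equals a cut $t^i_l$.
\end{enumerate}
Only the germ of $W$ along $M$ is retained, and we denote the cell by $M$. We write $X_\bj$ for the shape of the stack of $\bj$-cells.
\end{definition}

A value of $p_i$ is \emph{admissible} if it satisfies condition (2). By properness this is an open condition on the value and the parameter. For $i=n$, the admissible values over a given parameter are dense by Sard's theorem.

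Forgetting and repeating cuts makes $X$ an $n$-fold Segal space. Labelling components makes it a commutative monoid, and $X_\bj$ is the free commutative monoid on the space of connected cells. The completion of $X$ is $\Bord_n$. This is the model of \cite{Lurie,CS}, written with germs as in \cite{GPbord}. As usual we identify it with the variants in \cite{CHS,SP}, which add contractible choices of embeddings and collars. Its $d$-morphisms are $d$-dimensional bordisms with corners, composition is gluing, and diffeomorphic bordisms are equivalent.

Equipping cells with a lift $\ell:M\to B$ of the map classifying $TW|_M$ gives $X^\xi$, whose completion is $\Bord_n^\xi$. We also write $X^B$ for $X^\xi$. Put $B^{n-\xi}=\colim_{b\in B}\bS^{n-\xi_b}=\Sigma^nMT\xi$, a connective spectrum.

\begin{theorem}[Schommer-Pries {\cite{SP}}]\label{thm:SP}
There is an equivalence of $E_\infty$-spaces $\|X^\xi\|\simeq\Omega^\infty B^{n-\xi}$.
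\end{theorem}

The equivalence is a zigzag of scanning maps. These carry the tangential structure along, so the equivalence is natural in $\xi$. For $B$ a point it sends the standard framed point to $1\in\pi_0\bS$.

\subsection{The category of cells}

Let $\cX_\bj$ be the $\infty$-category of $\bj$-cells and inclusions of unions of components. Thus $N_m\cX_\bj$ is the space of cells with a chain $M_0\subset\dots\subset M_m=M$ of open and closed subsets. The cuts of an $\epsilon(m)$-cell determine nested boxes
\[
R_0\subset\dots\subset R_m\,,\qquad R_l=\prod_i\,[t^i_{m-l},t^i_{m+1+l}]\,.
\]

\begin{definition}
Let $K$ be the simplicial space $K_m=N_m\cX_{\epsilon(m)}$. The \emph{category of cells} is $\cT=LK$.
\end{definition}

The $l$-th vertex of an $m$-simplex is the part of $M_l$ lying over $R_l$. By \eqref{eq:nerve}, $K$ is the coend of $N\cX_\bj\times NI^\bj$. Therefore a functor $Z:\cT\to\cC$ is a natural family of functors
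\begin{equation}\label{eq:family}
\cX_\bj\longrightarrow\Fun(I^\bj,\cC)\,.
\end{equation}
We write $Z(M)$ for the value of the diagram of $M$ at the final object of $I^\bj$.

We call $Z$ \emph{local} if the functors \eqref{eq:family} take finite disjoint unions to coproducts and have cocartesian values. A presheaf is local if it is local as a functor to $\cS^\op$. The same definitions for $X^\xi$ give $\cX^\xi_\bj$, $K^\xi$ and $\cT^\xi$.

\begin{lemma}\label{lem:flat}
The space $\TFT_\xi(\coSpan_n(\cC))$ is naturally equivalent to the space of local functors $\cT^\xi\to\cC$.
\end{lemma}

\begin{proof}
Let $\cD$ have finite coproducts. The unit of $\cX^\xi_\bj$ is initial. So every functor $\cX^\xi_\bj\to\cD$ is uniquely lax symmetric monoidal for the cocartesian structure \cite[Proposition 2.4.3.9]{HA}, and it is strong exactly when it takes finite disjoint unions to coproducts. Restriction sends such strong functors to maps of commutative monoids $X^\xi_\bj\to\cD^\simeq$, naturally in $\bj$ and $\cD$. This is an equivalence, since both sides are identified with the space of maps from connected cells to $\cD^\simeq$. Now take $\cD=\Fun(I^\bj,\cC)$, form the end over $\bj$, and impose the cocartesian condition on both sides.
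\end{proof}

Let $K^+\subset K$ be defined by requiring $R_0$ to have nonempty interior. Admissibility is open, so in any family we can raise all the cuts $t^i_l$ with $l>m$ by a small function $\delta\geq0$ of the parameter. We may take $\delta$ to vanish near a given closed set and to be positive outside a given neighbourhood of it. By \ref{S3}, $K^+\to K$ is a levelwise equivalence, and we identify the two.

Let $K^\bullet_m$ be the shape of the stack of simplices of $K^+$ equipped with a section $x$ of $M_0$ lying over the interior of $R_0$. By Ehresmann's theorem and \ref{S2}, $K^\bullet\to K$ is a left fibration. The tangent space at $x$ maps $K^\bullet$ to $BO(n)$, so we obtain a functor
\[
\pi:\cT\longrightarrow\cS_{/BO(n)}\,.
\]
It sends a cell to the homotopy type of its core, with the bundle $TW|_M$. It is local, because gluing along collared faces is a homotopy push-out. There is an adjunction $\pi_!\dashv\pi^*$ between presheaves on $\cT$ and $\cS_{/BO(n)}$, where
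\[
(\pi^*B)(M)=\Map_{/BO(n)}(M,B)\,.
\]
The presheaf $\pi^*B$ is local, and it classifies the right fibration $\cT^\xi\to\cT$.

\section{Theories with values in iterated cospans}\label{sec2}

\subsection{Caps}

\begin{definition}
A \emph{cap} is a $(1,\dots,1)$-cell with connected core such that:
\begin{enumerate}
\item the core meets no face of the box other than the top face $p_n=t^n_1$;
\item $p_n$ has exactly one critical point on the core, called the \emph{centre}, which is a non-degenerate minimum.
\end{enumerate}
We let $\Caps_l$ be the shape of the stack of $\epsilon(l)$-cells that are caps over $R_l$ and whose centre $x$ lies over the interior of $R_0$.
\end{definition}

A cap represents the $n$-morphism $D^n:\emptyset\to S^{n-1}$.

\begin{lemma}\label{lem:caps}
The restriction of a cell of $\Caps_l$ to any of its boxes is a cap, so that $\Caps$ is a simplicial space. The map $T_x:\Caps_l\to BO(n)$ is an equivalence for every $l$.
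\end{lemma}

\begin{proof}
Suppose that a cut $p_i=t$ with $i<n$ meets the core $M$. Then $p_n$ has a minimum on the compact set $M\cap\{p_i=t\}$. As $M$ meets only the top face, this contradicts the submersivity of $(p_i,\dots,p_n)$. Hence these cuts miss $M$. So do the lower cuts in direction $n$, because $x$ is the global minimum of $p_n$. The restrictions of $M$ are thus sublevel sets of $p_n$, and they are caps.

It follows that a cell of $\Caps_l$ consists of a disc with its Morse function $p_n$, together with the functions $p_1,\dots,p_{n-1}$ and the cuts other than the top one. The latter data are subject only to convex conditions, so forgetting them does not change the shape.

By the Morse lemma with parameters, and after an affine change of $p_n$, a family of discs with such functions is locally isomorphic to $(D^n,|v|^2)$. The automorphism group of this model retracts onto $O(n)$ by the rescaling $\psi\mapsto\tau^{-1}\psi(\tau\,\cdot)$, which is smooth in $\tau\in[0,1]$.
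\end{proof}

\begin{proposition}\label{prop:caps}
For every presheaf $F$ on $\cT$, the unit $F\to\pi^*\pi_!F$ is an equivalence on caps.
\end{proposition}

\begin{proof}
Let $K^F\to K$ be the right fibration classified by $F$. Since $\pi_!F$ is the colimit of $\pi$ over $LK^F$, we have
\[
\pi_!F\simeq\|K^F\times_KK^\bullet\|
\]
over $BO(n)$. A vertex $(M,\varphi\in F(M),x\in M)$ is the value at $x$ of the image of $\varphi$ under the unit. We must therefore show that the space of vertices in which $M$ is a cap and $x$ is its centre maps by an equivalence to this realization.

\medskip
\noindent\emph{Step 1: discarding components.}
Let $\cQ^F_m$ be the $\infty$-category of triples $(M,\varphi,x)$, where $M\in\cX_{\epsilon(m)}$, $\varphi\in F(M)$, and $x\in M$ lies over the interior of $R_0$. Its morphisms are the inclusions of unions of components that are compatible with $\varphi$ and $x$. Then $K^F\times_KK^\bullet$ is the diagonal of $m\mapsto N\cQ^F_m$. Setting $P^F_m=\|N\cQ^F_m\|$, we get $\pi_!F\simeq\|P^F\|$.

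The full subcategory of $\cQ^F_m$ on which $M$ is connected is a groupoid. Its inclusion has a right adjoint, given by passing to the component of $x$. So $P^F_m$ is the space of triples with $M$ connected.

Write $P$ for $P^F$ when $F$ is final. Then $P_m$ is the shape of the stack of pairs $(M,x)$ with $M$ connected. A simplicial operator restricts to the relevant boxes and keeps the component of $x$. The fibre of $P^F_m\to P_m$ is $F(M)$, so $P^F\to P$ is a right fibration. From now on a superscript $F$ denotes pull-back along this map.

\medskip
\noindent\emph{Step 2: making $x$ a minimum.}
Let $P'\subset P$ be defined, at the level of stacks, by requiring $x$ to be a non-degenerate local minimum of $p_n$. We claim that $P'_m\to P_m$ is an equivalence.

Take a family over $S$ that lies in $P'_m$ over a neighbourhood $U$ of a closed set $S_0$. Choose a fibrewise tubular neighbourhood of the section $x$, with Euclidean coordinate $v$, and put $g=p_n(x)+|v|^2$. We take it so small that both $p$ and $(p_1,\dots,p_{n-1},g)$ map it into the interior of $R_0$. Choose a bump function $\chi$ supported in it and equal to $1$ near $x$. Choose also $\lambda:S\to[0,1]$ that vanishes near $S_0$ and equals $1$ outside $U$. Replace $p_n$ by
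\[
p_n+\tau\lambda\chi\cdot(g-p_n)\,,\qquad\tau\in[0,1]\,.
\]
The modified region stays over the interior of $R_0$, and hence away from all cuts. This is therefore a concordance relative to $S_0$. At $\tau=1$ the function equals $g$ near $x$ over $S\setminus U$. Over $U$ it is, near $x$, a convex combination of two functions with a non-degenerate minimum at $x$. The claim follows from \ref{S3}.

\medskip
\noindent\emph{Step 3: a resolution by caps.}
Let $P_{l,m}$ be the shape of the substack of $P'_{l+1+m}$ on which the restriction to the first $l+1$ boxes lies in $\Caps_l$. Write the boxes as
\[
R'_0\subset\dots\subset R'_l\subset R_0\subset\dots\subset R_m\,.
\]
This bisimplicial space is augmented over $P'_m$ and over $\Caps_l$.

We show that $\|P_{\bullet,m}\|\to P'_m$ is an equivalence. By \ref{S1} we may check this on stalks, so we fix the germ at $z\in S$ of a family in $P'_m$. The fibre over it is the nerve of a poset. Its elements are the germs of boxes $R'\subset R_0$ that have admissible walls and in which the component of $x$ is a cap with centre $x$. It suffices to prove that every finite subset of this poset, including the empty one, has a lower bound.

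Intersect the given boxes with $R_0$ at the parameter $z$. The result has admissible walls and contains $p(x)$ in its interior. In the directions $i<n$, move both walls slightly inwards; they remain admissible. In direction $n$, use Sard's theorem to choose admissible values $a<p_n(x)<b$ strictly between the given walls. If they are close enough to $p_n(x)$, then the component of $x$ in $p_n^{-1}[a,b]$ is a small Morse disc, which avoids the walls in the other directions. The resulting constant box has the same properties at all parameters near $z$. It is the required lower bound.

Since $P^F\to P$ is a right fibration, $P^F_{l,m}\simeq P_{l,m}\times_{P'_m}P'^F_m$. Colimits of spaces are universal, so
\begin{equation}\label{eq:aug1}
\|P^F_{\bullet,\bullet}\|\longrightarrow\|P'^F\|\quad\text{is an equivalence.}
\end{equation}

\medskip
\noindent\emph{Step 4: conclusion.}
Fix $l$. Repeating the box $R'_l$ is an extra degeneracy for $P_{l,\bullet}\to\Caps_l$. It is compatible with the standard extra degeneracies of the d\'ecalages $P_{l+1+\bullet}\to P_l$ and $P^F_{l+1+\bullet}\to P^F_l$. The fibre product $P^F_{l,\bullet}\to\Caps^F_l$ is therefore split, and
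\begin{equation}\label{eq:aug2}
\|P^F_{\bullet,\bullet}\|\longrightarrow\|\Caps^F\|\quad\text{is an equivalence.}
\end{equation}
The composite of \eqref{eq:aug2} with $\|\Caps^F\|\to\|P'^F\|$ is homotopic to \eqref{eq:aug1}, through the natural maps $\Delta^l\times\Delta^m\times[0,1]\to\Delta^l*\Delta^m$. Hence
\[
\|\Caps^F\|\simeq\|P'^F\|\simeq\pi_!F\,.
\]
By Lemma \ref{lem:caps} the simplicial space $\Caps$ is essentially constant. So is the right fibration $\Caps^F$ over it. Thus $\Caps^F_0\to\pi_!F$ is an equivalence, as required.
\end{proof}

\subsection{Handles}

For $1\leq d\leq n$ and $0\leq q\leq d$, the \emph{handle} $h^d_q=D^q\times D^{d-q}$ is a $d$-morphism from $S^{q-1}\times D^{d-q}$ to $D^q\times S^{d-q-1}$. Its source and target are regarded as $(d-1)$-morphisms $\emptyset\to S^{q-1}\times S^{d-q-1}$. When $d=1$ they are objects, and their composition is to be read as disjoint union.

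\begin{lemma}\label{lem:morse}
Every $d$-morphism of $\Bord_n^\xi$ is equivalent to one built, by compositions and disjoint unions, from identities of $(d-1)$-morphisms and from handles $h^d_q$ with $\xi$-structures.
\end{lemma}

\begin{proof}
A $\xi$-structure restricts to the pieces of a decomposition, so we may ignore it. A $d$-morphism is a bordism that is trivial along its side boundary. By Morse theory it is a composite of product bordisms and of bordisms that attach a single handle along some $T=S^{q-1}\times D^{d-q}$ in the interior of the source $G$.

For $d=1$ such a bordism is $\id\amalg h^1_q$. For $d\geq2$, cut $G$ along $\partial T$ and along a collar of its own source. This writes $G=G'\circ(\id\amalg T)$, and the bordism is then $\id_{G'}\circ(\id\amalg h^d_q)$, composed in direction $d-1$.
\end{proof}

\begin{lemma}\label{lem:generation}
Let $Z:\cT\to\cC$ be local, and let $\cC'\subset\cC$ be a full subcategory closed under equivalences and finite colimits. If $Z(D^n)\in\cC'$, then $Z$ takes all its values in $\cC'$.
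\end{lemma}

\begin{proof}
Let $f$ be a compact $(d-1)$-manifold with boundary $Y$, regarded as a morphism $\emptyset\to Y$, and let $\bar f:Y\to\emptyset$ be its reflection. The cylinder $f\times[0,1]$, with suitable corner structures, defines $d$-morphisms
\[
u_f:\emptyset\Rightarrow\bar f\circ f\qquad\text{and}\qquad c_f:f\circ\bar f\Rightarrow\id_Y\,.
\]
Gluing them along $\bar f$, or along $f$, gives a cylinder again. These are the two zigzag identities.

Put $a=Z(f)$, $\bar a=Z(\bar f)$, $U=Z(u_f)$ and $V=Z(c_f)$. The legs of an identity cospan are equivalences. So the zigzag identities show that $a\to U\amalg_{\bar a}V$ and $\bar a\to V\amalg_aU$ are equivalences, where the first map factors through $U$ and the second through $V$. Consider
\[
a\longrightarrow U\longrightarrow U\amalg_{\bar a}V\longrightarrow U\amalg_{\bar a}V\amalg_aU\,.
\]
The composite of the first two arrows is an equivalence. The composite of the last two is a push-out of $\bar a\to V\amalg_aU$, so it is an equivalence too. By the two-out-of-six property,
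\begin{equation}\label{eq:unit}
Z(f)\longrightarrow Z(u_f)\quad\text{is an equivalence.}
\end{equation}

For $f=D^{d-1}$ we have $u_f\cong D^d$. Thus $Z(D^0)\simeq Z(D^1)\simeq\dots\simeq Z(D^n)$.

Now let $h=h^d_q$, with source $f$. The composite of $u_f$ with $\id_{\bar f}\circ h$ is $h$ with a collar attached and its corner smoothed. It is therefore diffeomorphic to $D^d:\emptyset\to S^{d-1}$. By \eqref{eq:unit},
\[
Z(D^d)\simeq Z(u_f)\amalg_{Z(f)}Z(h)\simeq Z(h)\,.
\]
So $Z$ sends the point and all handles into $\cC'$. It sends disjoint unions to coproducts, and composites of $d$-morphisms to push-outs along values on morphisms of lower dimension. We conclude by Lemma \ref{lem:morse} and induction on $d$.
\end{proof}

\subsection{Classification of local functors}

A core has the homotopy type of a finite complex. So every $A:B\to\cC$ defines a local functor on $\cT^\xi$ by
\[
Z_A(M,\ell)=\colim_{x\in M}A_{\ell(x)}\,.
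\]

\begin{theorem}\label{thm:local}
The functor $A\mapsto Z_A$ is an equivalence from $\Fun(B,\cC)$ to the $\infty$-category of local functors $\cT^\xi\to\cC$. In particular $\TFT_\xi(\coSpan_n(\cC))\simeq\Map(B,\cC^\simeq)$.
\end{theorem}

\begin{proof}
We first show that $\pi^*$ identifies $\cS_{/BO(n)}$ with the local presheaves on $\cT$. If $F$ is local, the unit $F\to\pi^*\pi_!F$ is a local functor $\cT\to\Fun([1],\cS)^\op$. Its value on $D^n$ is invertible by Proposition \ref{prop:caps}. Invertible arrows are closed under limits, so the unit is an equivalence by Lemma \ref{lem:generation}.

The value of $\pi^*Y$ on a cap with centre $x$ is the fibre of $Y$ over $T_x\in BO(n)$. So $\pi^*$ is conservative, and the triangle identity shows that the counit is an equivalence too.

Next, presheaves on $\cT^\xi$ are presheaves on $\cT$ with a map to $\pi^*B$. Locality is a limit condition and $\pi^*B$ is local, so locality can be tested on the fibres of this map. Hence local presheaves on $\cT^\xi$ form the $\infty$-category $(\cS_{/BO(n)})_{/B}\simeq\cS_{/B}$, where $Y\to B$ corresponds to $(M,\ell)\mapsto\Map_{/B}(M,Y)$. This is the theorem for $\cC=\cS^\op$.

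Arguing pointwise, we get the theorem for $\widehat\cC=\Fun(\cC,\cS)^\op$. The Yoneda embedding $\cC\to\widehat\cC$ is fully faithful and preserves colimits. It remains to see that $A:B\to\widehat\cC$ takes values in $\cC$ whenever $Z_A$ does. This holds because $A_b$ is the value of $Z_A$ on a cap mapping to $b$. The last assertion follows from Lemma \ref{lem:flat}.
\end{proof}

\section{Twisted AKSZ theories}\label{sec3}

\subsection{Adding coefficients}

\begin{proof}[Proof of Theorem \ref{thmD}]
Forgetting $E$ gives a map
\[
\TFT_\xi(\coSpan_n(\cC;E))\longrightarrow\TFT_\xi(\coSpan_n(\cC))\simeq\Map(B,\cC^\simeq)\,.
\]
We compute its fibre over $A$. Let $\cU=L\epsilon X^\xi$. By \S\ref{ssec:cospans}, $Z_A$ defines a symmetric monoidal functor $Z:\cU\to\cC$. Since $\cH\to\cC$ creates push-outs, the fibre is the space of symmetric monoidal lifts of $Z$ to $\cH$.

By the monoidal Grothendieck construction \cite{Ramzi}, these lifts are the maps $*\to Z^*\Omega^\infty E$ of lax symmetric monoidal functors $\cU\to\cS$. Left Kan extension along $Z$ is symmetric monoidal for Day convolution. So they are also the maps $Z_!(*)\to\Omega^\infty E$ of lax symmetric monoidal functors on $\cC$. As $\cC$ is cocartesian, such functors are functors from $\cC$ to $E_\infty$-spaces \cite[Theorem 2.4.3.18]{HA}. In these terms
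\[
Z_!(*)(c)=\|N(\cU\times_\cC\cC_{/c})\|\,,
\]
with the $E_\infty$-structure given by disjoint union of cells equipped with a map to $c$.

Define a tangential structure, functorial in $c\in\cC$, by
\[
B_c=\colim_{b\in B}\Map_\cC(A_b,c)\longrightarrow B\longrightarrow BO(n)\,.
\]
By the definition of $Z_A$, a map $Z_A(M,\ell)\to c$ is a lift of $\ell$ to $B_c$. This identification is compatible with restriction and with disjoint union. Hence $\epsilon X^{B_c}\to\epsilon X^\xi$ is the symmetric monoidal right fibration classified by $\Map(Z(-),c)$, and $\cU\times_\cC\cC_{/c}\simeq L\epsilon X^{B_c}$.

The functor $\epsilon$ is edgewise subdivision in each variable followed by the diagonal, so it preserves realizations. Theorem \ref{thm:SP} now gives, naturally in $c$,
\[
Z_!(*)(c)\simeq\|X^{B_c}\|\simeq\Omega^\infty\Big(\colim_{b\in B}\;\bS^{n-\xi_b}\otimes\Sigma^\infty_+\Map_\cC(A_b,c)\Big)\,.
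\]
The spectrum in parentheses is connective, so $E_\infty$-maps from its infinite loop space to $\Omega^\infty E(c)$ are maps of spectra to $E(c)$. By the Yoneda lemma, the fibre over $A$ is
\[
\lim_{b\in B}\Map_\Sp\big(\bS^{n-\xi_b},E(A_b)\big)\,.
\]
Every step is natural in $A$, in $\xi$ and in $(\cC,E)$. Letting $A$ vary gives the stated equivalence.

Finally let $B$ be a point, so that $Z_A(\mathrm{pt})=A$. The standard framed point, equipped with $\id_A$, represents the class of $\id_A$ in $\Omega^\infty\Sigma^\infty_+\Map(A,A)$. Evaluation at the point is thus the evaluation map of the Yoneda lemma.
\end{proof}

\subsection{Non-degeneracy}

We use the following existence results.

\begin{theorem}[{\cite[Theorem B]{BCS}, \cite[Theorems C and E]{CHS}}]\label{thm:exist}
Every object of $\CY_n^s$ is the value at the positive point of an oriented theory with values in $\CY_n^s$. The same holds for $\Lag_n^s$.
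\end{theorem}

For $\Lag_n^s$ we use the result in the generality recalled in \cite{BCS}, that of stacks with perfect cotangent complex. Restricting these theories gives framed ones, so the next proposition applies to both targets.

\begin{proposition}\label{prop:ndg}
Let $\mathbf D\subset\coSpan_n(\cC;E)$ be a symmetric monoidal subcategory. Assume that each of its objects is the value at the point of a framed theory with values in $\mathbf D$. Let $Z$ be the $\xi$-theory classified by $(A_b,\alpha_b)_{b\in B}$. Then $Z$ takes values in $\mathbf D$ if and only if $(A_b,\alpha_b)$ is an object of $\mathbf D$ for every $b$ and every trivialization of $\xi_b$.
\end{proposition}

\begin{proof}
A point $b$ with a trivialization of $\xi_b$ defines a functor $\iota_b:\Bord_n^{\mathrm{fr}}\to\Bord_n^\xi$. By naturality in Theorem \ref{thmD}, $Z\iota_b$ is the framed theory with value $(A_b,\alpha_b)$ at the point. So the condition is necessary.

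Suppose that it holds. By assumption some framed theory with values in $\mathbf D$ has value $(A_b,\alpha_b)$ at the point. By Theorem \ref{thmD} that theory is equivalent to $Z\iota_b$. Thus every $Z\iota_b$ takes values in $\mathbf D$.

Points and handles are contractible, so each of them, with any $\xi$-structure, lies in the image of some $\iota_b$. The subcategory $\mathbf D$ is closed under identities, compositions and tensor products. Lemma \ref{lem:morse} and induction on $d$ show that $Z$ sends every $d$-morphism into $\mathbf D$.
\end{proof}

\subsection{Calabi--Yau cospans and lagrangian correspondences}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\cC=\dgCat_k^{\mathrm{ft}}$ and $E=\mathrm{HC}^-[-s]$. Since $E$ takes values in $k$-modules, a map $\bS^{n-V}\to E(\cA)$ is a $k$-linear map $k\otimes\bS^{n-V}\to E(\cA)$. The module $k\otimes\bS^{n-V}$ is a line in degree zero. The space of such lines is $Bk^\times$, and the resulting local system on $BO(n)$ is the sign representation.

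Hence $b\mapsto\mathsf{Ob}(\cC,E)_{\xi_b}$ is the bundle associated with $\widetilde B\to B$ and with the sign action on the space of pairs $(\cA,c:k[s]\to\mathrm{HC}^-(\cA))$. By Theorem \ref{thmD}, theories with values in $\coSpan_n(\cC;E)$ are equivariant maps from $\widetilde B$ to this space. By Theorem \ref{thm:exist} and Proposition \ref{prop:ndg}, a theory takes values in $\CY_n^s$ exactly when the map lands in $\sCY^s$. The formula for its values is the definition of $Z_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) Apply Theorems \ref{thmA} and \ref{thmD} with $B$ a point. The group $O(n)$ acts by automorphisms of this tangential structure, and it acts on the two-point set $\widetilde B$ through the determinant. The description of the action follows by naturality.

\smallskip
(2) The orientation cover of $BSO(n)$ is trivial, which gives the first claim. The functor $\mathrm{orcut}$ is an oriented theory with values in $\coSpan_n(\cS^{\mathrm{ft}};\mathrm H_\bullet)$, where $\mathrm H_\bullet$ denotes $k$-linear chains on spaces of finite type. By Theorem \ref{thmD} it is classified by a map from $BSO(n)$ to the space of pairs $(Y,\alpha\in\Omega^\infty\mathrm H_\bullet(Y))$. This map lands in the component of $(\mathrm{pt},1)$, which is contractible. So it is constant.

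By its construction in \cite{BCS}, the functor $\mathrm{ncaksz}_\cA$ is induced by a morphism of pairs. This morphism consists of $Y\mapsto\colim_Y\cA$ and of the map $\mathrm H_\bullet(Y)\to\mathrm{HC}^-(\colim_Y\cA)[-s]$ given by the Calabi--Yau structure. It sends $(\mathrm{pt},1)$ to $\cA$. We conclude by naturality in $(\cC,E)$.

\smallskip
(3) The space $BSO(1)$ is contractible, which settles the case $n=1$. Now let $n\geq2$. Scalars act as automorphisms of the identity functor of the dg-category $k$. This gives a map $K(k^\times,2)\to(\dgCat_k^{\mathrm{ft}})^\simeq$ based at $k$. Its source is simply connected and $\Omega^\infty\mathrm{HC}^-(k)=k$ is discrete, so it lifts to a map to $\sCY^0$ based at $(k,1)$. Tensoring with $\cA$ as in \cite[\S3.1]{BCS} gives
\[
\gamma_\cA:K(k^\times,2)\longrightarrow\sCY^s\,.
\]
This map is injective on $\pi_2$. Indeed, it sends $\lambda$ to a class whose underlying automorphism of $\id_\cA$ is multiplication by $\lambda$, and $\cA$ has a nonzero object.

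The group $\pi_2BSO(n)$ is $\mathbb Z$ for $n=2$ and $\mathbb Z/2$ for $n\geq3$. As $-1\neq1$ in $k$, there is a map $\beta:BSO(n)\to K(k^\times,2)$ that is nonzero on $\pi_2$. Then $\gamma_\cA\beta$ is not homotopic to a constant map. By (2), the corresponding theory is not of AKSZ type.
\end{proof}

\begin{example}
For $n\geq3$ the class $\beta$ is $w_2$, and for $\cA=k$ the theory sends $M$ to its category of chains twisted by the gerbe $w_2(M)$. For $n=2$ there is one class $\beta=\lambda^e$ for each $\lambda\in k^\times$, where $e$ is the Euler class. For $\cA=k$ the value on $S^2$ is then the push-out $k\amalg_{k[x^{\pm1}]}k$ along $x\mapsto1$ and $x\mapsto\lambda^2$. It vanishes when $\lambda^2\neq1$. The AKSZ theory has the same value at the point, but it sends $S^2$ to $C_*(\Omega S^2;k)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thmC}]
The proof of Theorem \ref{thmA} applies to the pair $(\mathbf{dSt}_k^{\mathrm{perf}\mathbb L,\op},\cA^{2,\mathrm{cl}}[s])$ and gives the equivalence. The theory attached to a local system $Y$ of stacks sends $(M,\ell)$ to the stack of sections $\lim_{x\in M}Y_{\ell(x)}$.

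On Betti stacks, $\mathrm{aksz}_Y$ is induced by the morphism of pairs given by mapping stacks and transgression \cite[\S3.2]{BCS}. So the argument for Theorem \ref{thmB}(2) identifies the AKSZ theories with the constant maps.

The functor $\Perf$ is also induced by a morphism of pairs, whose transformation $\mathrm{HC}^-[-s]\Rightarrow\cA^{2,\mathrm{cl}}[2-s]\circ\Perf$ is $k$-linear \cite[\S1.3]{BCS}. The last claim is therefore the naturality of Theorem \ref{thmD} in $(\cC,E)$.
\end{proof}

\begin{remark}
Theorems \ref{thmA} and \ref{thmB} remain true for all smooth dg-categories, with the target $\ell\CY_n^s$ of \cite[Appendix B]{BCS}. Only Theorem \ref{thm:exist} has to be checked, and the argument of \cite[\S3.1]{BCS} applies. If $\cA$ and $\mathcal B$ are smooth, then $(\mathcal B\otimes\cA)^\vee\simeq\mathcal B^\vee\boxtimes\cA^\vee$. Using $\cA^\vee[s]\simeq\cA$, the diagrams of bimodules that test non-degeneracy for the theory of $\cA$ are obtained from those for the theory of $k$ by applying $-\boxtimes\cA$. This functor preserves colimits.
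\end{remark}

\end{document}
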